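\documentclass[12pt]{article}
\usepackage{amssymb, amsmath}
\newenvironment{proof}{{\bf Proof}:}{\hfill$\square$\vskip 4mm}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{cor}[proposition]{Corollary}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\sr}{\rightarrow}
\newcommand{\zz}{{\bf Z}}
\newcommand{\A}{{\bf A}}
\newcommand{\af}{{\bf A}^1}
\newcommand{\pl}{{\bf P}^1}
\newcommand{\gm}{{\bf G}_m}
\newcommand{\one}{{\bf 1}}
\newcommand{\Q}{{\cal Q}}
\newcommand{\HZ}{H{\bf Z}}
\newcommand{\MGL}{MGL}
\newcommand{\oo}{\otimes}
\begin{document}

\begin{center}
{\Large\bf Stable operations in the motivic cohomology\\ of smooth varieties}\\
\vskip 3mm
{\large Claude. Autonomous unpublished manuscript}
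\end{center}
\vskip 4mm
\tableofcontents

\section{Introduction}

The subject of this paper is operations in motivic cohomology which are given only on smooth varieties, and not on simplicial schemes. The base $k$ is any field, or a Dedekind ring with perfect residue fields such as $\zz$. The prime $l$ need not be invertible in $k$. Fix $m\ge 0$. A {\em stable operation} is a family of maps of sets
\begin{equation}\label{intro1}
\phi:H^{2q-m,q}(X,\zz/l)\sr H^{2q-m+i,q+j}(X,\zz/l),\qquad q\in\zz,
\end{equation}
defined for smooth quasi-projective $X$, which commutes with pull-backs and with the external product with the class of a point in $H^{2,1}(\pl)$. Over a field the source of $\phi$ is the higher Chow group $CH^q(X,m;\zz/l)$. We prove (Theorem \ref{main}) that every stable operation is, in exactly one way, a finite sum
\begin{equation}\label{intro2}
\phi=\sum_{|E|\le m}a_{E,R}\,\rho(E,R),\qquad a_{E,R}\in H^{*,*}(k,\zz/l).
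\end{equation}
Here $\rho(E,R)$ is the Milnor basis of the motivic Steenrod algebra and $|E|$ is the number of Milnor operations which occur in $\rho(E,R)$. It follows that the Steenrod algebra is the algebra of all bistable operations on smooth varieties (Corollary \ref{bistable}). It also follows that the reduced powers are characterized, on smooth varieties alone, by the Cartan formula and their values in weight one (Corollary \ref{unique}). For integral coefficients, and more generally for countable ones, we show that every stable operation is induced by a morphism of Eilenberg-MacLane spectra (Theorem \ref{lift}).

The motivic Steenrod algebra was constructed and described by Voevodsky \cite{Red}. He proved in \cite{EM} that in characteristic zero it contains all bistable operations on motivic spaces. Hoyois, Kelly and {\O}stv{\ae}r \cite{HKO} extended this to characteristic different from $l$. In characteristic $l$ the operations were constructed in \cite{FS}, \cite{Pri}, \cite{AE}, and Bachmann and Hopkins \cite{BH} have recently determined the Steenrod algebra over every base. These classification theorems compute the cohomology of representing objects. They apply to an operation which can be evaluated on an Eilenberg-MacLane space, and do not say whether a transformation such as (\ref{intro1}) extends to these spaces. The existence of such an extension is what we add; we use the computations just cited as input.

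The closest result for operations on varieties is due to Vishik \cite{Vis}. He showed that in characteristic zero all additive operations between Chow groups modulo $l$ are Steenrod operations. This covers the case $m=0$, $i=2j$ of (\ref{intro2}) over such fields. His method depends on the surjectivity of restriction to open subsets, which fails for $m>0$. For algebraic $K$-theory the extension problem was solved by Riou \cite{Riou}, who used the fact that the representing spaces are colimits of smooth varieties. This argument is not available here. For instance, the Bockstein homomorphism is non-zero on the tautological class of degree $(2n,n)$, $n>0$, and is zero on $H^{2n,n}$ of every smooth variety.

Our proof compares a stable operation with the triangulated structure of the stable homotopy category. We first show that the kernel of a morphism of varieties is the image of a Gysin map, with which every stable operation commutes. The deformation spaces and quadrics used for this purpose were studied as models of suspensions in \cite{ADF} and \cite{ADO}. We then prove the same for stable cohomotopy classes, by means of the affine representability theorem of Morel \cite{MField} and Asok, Hoyois and Wendt \cite{AHW2}. The Hopkins-Morel isomorphism allows us to pass from spheres to motivic cohomology. The last step is a weight argument of the kind introduced by Bondarko \cite{Bon}.

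We do not classify the unstable operations on smooth varieties. Example \ref{tau} shows that (\ref{intro2}) becomes false if stability is replaced by additivity, or if $\pl$ is replaced by $\gm$.

\section{Spectra and stable operations}

From now on a {\em variety} is a smooth quasi-projective $k$-scheme, not necessarily connected. We write $H_{\bullet}$ for the pointed motivic homotopy category over $k$, $SH$ for the stable one, and $[-,-]$ for morphisms in $SH$. A pointed sheaf and its suspension spectrum are denoted by the same symbol. Let $\one$ be the sphere spectrum, $\Sigma$ the shift, $T=\af/\gm$, $\Sigma_T=(-)\wedge T$ and $\Sigma^{p,q}=\Sigma^{p-2q}\Sigma_T^q$. Colimits of spectra are homotopy colimits, and modules over ring spectra are structured modules.

We use freely excision and homotopy purity \cite{MoVo}, and Jouanolou's trick. The spectra $\Sigma^{p,q}X_+$ are compact. If $Y$ is a finite homotopy colimit of sheaves $X_+$ and $Y'$ is a pointed sheaf, then \cite[Theorem 5.2]{ICM}
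\begin{equation}\label{stab}
[Y,Y']=\mathrm{colim}_r\,Hom_{H_{\bullet}}(Y\wedge T^r,Y'\wedge T^r).
\end{equation}
Let $H\Lambda$ be the spectrum of motivic cohomology with coefficients in $\Lambda$; over a Dedekind ring we use the construction of \cite{Spi}. We need the following known results.

\begin{theorem}\label{known}
Let $X$ be a variety.
\begin{enumerate}
\item There is an integer $d$ such that $[X_+,\Sigma^{p,q}\one]=0$ for $p-q>d$.
\item $H^{p,q}(X,\Lambda)=0$ if $p>2q$ or $q<0$.
\item If $a_1,a_2,\dots$ are homogeneous polynomial generators of the Lazard ring, then $\MGL/(a_1,a_2,\dots)\cong\HZ$.
\end{enumerate}
\end{theorem}
The first statement is the stable connectivity theorem; see \cite{Mor} for fields and \cite{Dru}, \cite{BK} in general. The second is standard over a field. Over a Dedekind ring it follows by localization from the purity of $\HZ$ at closed points (\cite{Spi}, \cite{FS}). The third is the Hopkins-Morel isomorphism. It is proved in \cite{Hoy} over a field after inverting the exponential characteristic, and in \cite{BH} in general.

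Let $\sigma:\pl_+\sr\pl/(\pl-\{0\})=T$ be the projection.

\begin{definition}
Let $B$ and $F$ be spectra. A stable operation from $B$ to $F$ is a family of maps of sets
$$\phi:[\Sigma_T^{n}X_+,B]\sr[\Sigma_T^{n}X_+,F],\qquad n\in\zz,$$
which is natural in the variety $X$ and commutes with composition with the morphisms $\Sigma_T^n(1\wedge\sigma):\Sigma_T^n(X\times\pl)_+\sr\Sigma_T^{n+1}X_+$.
\end{definition}
Thus (\ref{intro1}) is a stable operation from $\Sigma^{-m}\HZ/l$ to $\Sigma^{i-m,j}\HZ/l$. Restricting the identity $\phi(0)=\phi(0)\circ\Sigma_T^n(1\wedge\sigma)$ to $X\times\{\infty\}$ we see that $\phi(0)=0$.

A {\em geometric spectrum} is a spectrum given in the form of a finite sum $\bigoplus_\nu\Sigma_T^{n_\nu}(X_\nu)_+$ where the $X_\nu$ are varieties. A stable operation acts componentwise on morphisms out of a geometric spectrum.

\begin{definition}
A morphism $g:K\sr L$ in $SH$ between geometric spectra is admissible if $\phi(xg)=\phi(x)g$ for all $B$ and $F$, all stable operations $\phi$ from $B$ to $F$, and all $x:L\sr B$.
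\end{definition}
Morphisms of varieties are admissible, and so are compositions of admissible morphisms. Since the index $n$ of a stable operation can be shifted, the functors $\Sigma_T^{\pm1}$ preserve admissibility. Below, ``split'' always means split in $SH$; the splitting is not required to be admissible.

\section{Gysin maps and additivity}

Let $\Q_n$ be the affine quadric $\sum_{\nu=1}^n x_\nu y_\nu=t(1-t)$. For $\epsilon=0,1$ let $C_\epsilon\cong\A^n$ be its subvariety $x=0$, $t=\epsilon$. The functions $x_\nu$ on the neighborhood $\Q_n-C_{1-\epsilon}$ of $C_\epsilon$ define a morphism
$$c_\epsilon:(\Q_n)_+\sr\Q_n/(\Q_n-C_\epsilon)\sr\A^n/(\A^n-\{0\})=T^n.$$
The second arrow is a weak equivalence by purity, and $\Q_n-C_\epsilon$ is contractible by \cite[\S 3]{ADF}. Hence $c=c_0$ identifies $\Q_n$, pointed by $(0,0,1)$, with $T^n$.

For $n=1$ we write $\Q=\{ab=t(1-t)\}$. The function $a$ is a smooth morphism $\Q\sr\af$, and each $\Q-C_\epsilon$ is a trivial $\af$-bundle over $\af$. For example, $t/a=b/(1-t)$ is a fiber coordinate on $\Q-C_1$.

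\begin{lemma}\label{quad}
The morphism $1\wedge c:(X\times\Q)_+\sr\Sigma_TX_+$ is an admissible split epimorphism.
\end{lemma}
\begin{proof}
We have just seen that it is split. The function $h=a/(1-t)=t/b$ is a morphism $\Q\sr\pl$ with $h^{-1}(0)=C_0$. On a neighborhood of $C_0\times\af$ in $\Q\times\af$ the function $a/(1-st)$, $s\in\af$, is regular with zero set $C_0\times\af$. It defines a homotopy from $c$ to $\sigma h$.
\end{proof}

Let $f:Y\sr\af$ be a smooth morphism of varieties, $N=f^{-1}(0)$ and $Y_f=Y-N$. Put
$$Y'=\{(y,s,e)\in Y\times\A^2:f(y)=se\}$$
and regard $Y'$ as a variety over $\af$ by means of $e$. The morphisms $y\mapsto(y,1,f(y))$ from $Y$ and $(y,e)\mapsto(y,0,e)$ from $N\times\af$ are morphisms over $\af$. By the purity theorem they induce weak equivalences
\begin{equation}\label{purity}
Y/Y_f\sr Y'/Y'_e\leftarrow N_+\wedge T.
\end{equation}
The {\em Gysin map} is the resulting morphism $Y_+\sr Y/Y_f\cong\Sigma_TN_+$. It is natural for morphisms over $\af$. For $Y=N\times\af$ it is the obvious projection.

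\begin{proposition}\label{gysin}
The Gysin map is admissible.
\end{proposition}
\begin{proof}
Let $Z$ be a variety with a function $h$, and let $\tilde Z=Z\times_{\af}\Q$ be the fiber product of $h$ and $a$. Denote by $O_\epsilon\subset\tilde Z$ the preimage of $\Q-C_\epsilon$. Both $O_\epsilon$ are trivial $\af$-bundles over $Z$, they cover $\tilde Z$, and their intersection is the preimage of $Z_h$. Therefore $(O_0)_+\sr\tilde Z_+$ is a split monomorphism with cone
$$\tilde Z/O_0=O_1/(O_0\cap O_1)\cong Z/Z_h.$$
Thus $[Z/Z_h,B]$ is the set of elements of $[\tilde Z_+,B]$ which vanish on $O_0$.

Let $\phi$ be a stable operation from $B$ to $F$. Since $\phi(0)=0$, it restricts to a map $[Z/Z_h,B]\sr[Z/Z_h,F]$ which is natural for morphisms over $\af$. This map is compatible with the projection $Z_+\sr Z/Z_h$, because composition with this projection is the restriction along the section $b=t=0$ of $\tilde Z\sr Z$. For $Z=N\times\af$ we have $\tilde Z=N\times\Q$, and by Lemma \ref{quad} our map is the given action of $\phi$ on $[\Sigma_TN_+,B]$. It remains to apply naturality to (\ref{purity}).
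\end{proof}

For oriented theories the first part of the following result is in \cite[\S 3]{Vis}.

\begin{cor}\label{add}
Stable operations are additive. Sums, differences and matrices of admissible morphisms are admissible.
\end{cor}
\begin{proof}
Compose the Gysin map of $a:X\times\Q\sr\af$ with the projections $X\times C_\epsilon\sr X$. We get an admissible morphism $(X\times\Q)_+\sr\Sigma_T(X\amalg X)_+$ with components $1\wedge c_0$ and $1\wedge c_1$. The sum $c_0+c_1$ factors through the zero morphism $\af_+\sr T$, so $c_1=-c$. For $x,y:\Sigma_TX_+\sr B$ we obtain
$$\phi(x-y)(1\wedge c)=\phi\big((x-y)(1\wedge c)\big)=(\phi(x)-\phi(y))(1\wedge c).$$
Since $1\wedge c$ is an epimorphism, $\phi$ is additive in this degree and, by shifting the index, in all degrees. The second assertion follows.
\end{proof}

\section{Geometric kernels}

Let $L$ be a geometric spectrum and $x:L\sr B$ a morphism. A {\em geometric kernel} of $x$ is an admissible morphism $g:K\sr L$ such that $xg=0$ and such that every $w:W\sr L$ in $SH$ with $xw=0$ factors through $g$. We do not ask for the factorization to be unique.

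\begin{lemma}\label{reduce}
Let $\pi:L'\sr L$ be an admissible split epimorphism and $\iota:B\sr B'$ a split monomorphism. If $\Sigma_T^n(\iota x\pi)$ has a geometric kernel for some $n$, then so has $x$.
\end{lemma}
\begin{proof}
We may take $n=0$. Let $g$ be a geometric kernel of $\iota x\pi$. Then $x\pi g=0$. A morphism $w$ with $xw=0$ lifts to $L'$, and the lift factors through $g$. Hence $\pi g$ is a geometric kernel of $x$.
\end{proof}

\begin{proposition}\label{ker}
Let $f:X\sr Y$ be a morphism of varieties with $X$ affine, and let $y_0\in Y(k)$. Then $f_+:X_+\sr Y_+$ and the induced morphism $\bar f:X_+\sr(Y,y_0)$ have geometric kernels.
\end{proposition}
\begin{proof}
Replacing $Y$ by $Y\times\A^r$ we may assume that $f$ is a closed embedding. Let
$$D=Bl_{X\times0}(Y\times\af)-Bl_{X\times0}(Y\times0)$$
be the deformation space. The projection $D\sr\af$ is smooth, its part over $\gm$ is $Y\times\gm$, and its zero fiber is the normal bundle $N$ of $X$. The embedding $X\times\af\sr D$ restricts to $f\times1$ over $\gm$ and to the zero section of $N$ over $0$. By purity it induces an isomorphism $X_+\wedge T\sr D/(Y\times\gm)$. The naturality of boundary maps now gives a distinguished triangle
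$$D_+\stackrel{g}{\sr}X_+\wedge T\stackrel{f_+\wedge\partial}{\longrightarrow}Y_+\wedge\Sigma(\gm)_+$$
where $\partial:T\sr\Sigma(\gm)_+$ is the boundary map of the pair $(\af,\gm)$. The morphism $g$ is the Gysin map followed by the projection $N\sr X$, so it is admissible. Since $\partial$ is a split monomorphism, $\Sigma_T^{-1}g$ is a geometric kernel of $f_+$.

For $w:W\sr X_+$ we have $\bar fw=0$ if and only if $f_+w$ factors through $y_0:\one\sr Y_+$. Therefore a geometric kernel of $(X\amalg Spec(k))_+\sr Y_+$, followed by the projection $X_+\oplus\one\sr X_+$, is a geometric kernel of $\bar f$.
\end{proof}

\section{Kernels of cohomotopy classes}

Here we extend Proposition \ref{ker} to arbitrary morphisms with target $\Sigma^{-j}\one$, $j\ge0$. Let $U_n=\A^n-\{0\}$, pointed by $e=(1,0,\dots,0)$, and let $G=(\gm,1)$. In $H_{\bullet}$ one has $U_n\cong T^{n-1}\wedge G$, and in $SH$ one has $U_n\cong\Sigma^{-1}T^n$. Let $I$ be the affine line with coordinate $t$. We use $S=I/\{0,1\}$ as a model of the simplicial circle.

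\begin{lemma}\label{naive}
Let $X$ be an affine variety, $n\ge2$ and $i\ge0$. Every morphism $X_+\wedge S^{\wedge i}\sr U_n$ in $H_{\bullet}$ is represented by a morphism of schemes $X\times I^i\sr U_n$ which is equal to $e$ on the faces $t_\nu=0,1$.
\end{lemma}
\begin{proof}
Write $U_n=GL_n/P$ where $P$ is the stabilizer of $e$. The projection $GL_n\sr U_n$ is Zariski locally split. On an affine scheme $P$-torsors are classified by vector bundles of rank $n-1$. By the theorem of Lindel and Popescu (see \cite[\S 5.2]{AHW1}), vector bundles on affine varieties are homotopy invariant. Hence \cite[Theorem 2.4.2, Remark 2.1.2]{AHW2} applies, and the set of morphisms in question is $\pi_i(U_n(X\times\Delta^{\bullet}),e)$. This settles the case $i=0$.

A simplex lies in the orbit of $e$ under $GL_n(X\times\Delta^{\bullet})$ if and only if its $P$-torsor is trivial. By homotopy invariance this can be tested at any vertex, so the orbit is a union of connected components. As a quotient of a simplicial group by a subgroup it is a Kan complex. For $i>0$ our morphism is therefore represented by a map $X\times\Delta^i\sr U_n$ equal to $e$ on all faces.

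Finally, the map $(t,s)\mapsto(1-t,ts)$ induces a weak equivalence
$$S\wedge(\Delta^{i-1}/\partial\Delta^{i-1})\sr\Delta^i/\partial\Delta^i.$$
Indeed, each side is the quotient of a contractible sheaf by $\Delta^{i-1}/\partial\Delta^{i-1}$. These sheaves are $(I,0)\wedge(\Delta^{i-1}/\partial\Delta^{i-1})$ and the quotient of $\Delta^i$ by its $0$-th horn. By induction we can replace the simplex by the cube.
\end{proof}

Let $x$ be a morphism with source $X_+$. By Lemmas \ref{quad} and \ref{reduce}, in looking for a geometric kernel we may replace $x$ by the morphism $(\Sigma_T^rx)(1\wedge c^{\wedge r})$ with source $(X\times\Q^r)_+$, followed by any isomorphism. We call this {\em stabilizing} $x$.

\begin{lemma}\label{pos}
Let $X$ be an affine variety and $j\ge1$. Every $x:X_+\sr\Sigma^{-j}T^n$ has a geometric kernel.
\end{lemma}
\begin{proof}
Put $i=j-1$. By (\ref{stab}) and Lemma \ref{naive} we may assume, after stabilizing, that $n\ge2$ and that $x$ is adjoint to the morphism $X_+\wedge S^{\wedge i}\sr U_n$ defined by some $f:X\times I^i\sr U_n$ equal to $e$ on the faces. Let
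$$V=U_{n-1}\times\af\subset U_n,\qquad Y=(V\times\A^i)\cup(U_n\times\gm^i)\subset U_n\times\A^i.$$
Denote by $(a_\nu,b_\nu,t_\nu)$ the coordinates on $\Q^i$ and define
$$h:X\times\Q^i\sr Y,\qquad h=(f(-,t_1,\dots,t_i),a_1,\dots,a_i).$$
The image lies in $Y$ because $a_\nu=0$ implies $t_\nu\in\{0,1\}$, and then $f=e\in V$. By Proposition \ref{ker} the morphism
$$\bar h:(X\times\Q^i)_+\sr Y/(e\times\A^i)$$
has a geometric kernel. We compare $\bar h$ with $x$.

Let $\Q'$ be the sheaf obtained by gluing $\{0,1\}\times\af$ to $I\times\gm$ along $\{0,1\}\times\gm$. The formula $(t,a)\mapsto(a,t(1-t)/a,t)$, with middle coordinate zero for $t=0,1$, defines a morphism $\Q'\sr\Q$. It identifies $I\times\gm$ with the open subset $a\ne0$, and it is a weak equivalence on the quotients by this subset. Hence $\Q'_+\cong\Q_+$ in $SH$. Consider the projection
$$\pi:\Q'_+\sr\Q'/(\{1\}\times\af)\sr\Q'/(\{0,1\}\times\af)=S\wedge(\gm)_+.$$
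The middle term is identified with $T$ by $c$. The second arrow is a split monomorphism, since the line $I\times\{1\}$ connects $\{0\}\times\af$ to the base point. Thus $\pi=\delta c$ where $\delta$ is a split monomorphism.

The restriction of $\bar h$ to $X\times(\Q')^i$ is, as a morphism of sheaves, the composition
$$X_+\wedge(\Q'_+)^{\wedge i}\stackrel{1\wedge\pi^{\wedge i}}{\longrightarrow}X_+\wedge S^{\wedge i}\wedge(\gm^i)_+\stackrel{f\wedge1}{\longrightarrow}U_n\wedge(\gm^i)_+\stackrel{\iota}{\sr}Y/(e\times\A^i).$$
The inclusion $V\sr U_n$ is homotopic to a constant map, so $U_n\sr U_n/V$ is a split monomorphism. Composing $\iota$ with the projection to
$$Y/(V\times\A^i)=(U_n/V)\wedge(\gm^i)_+$$
we see that $\iota$ is a split monomorphism as well. The composition of the first two arrows is, up to an isomorphism of its target, $(x\wedge\delta^{\wedge i})(1\wedge c^{\wedge i})$. Hence $\bar h$ is $(\Sigma_T^ix)(1\wedge c^{\wedge i})$ followed by a split monomorphism, and Lemma \ref{reduce} applies.
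\end{proof}

\begin{lemma}\label{square}
Let $n\ge2$, let $f:Z\sr U_n$ be a morphism of varieties and $a$ an invertible function on $Z$. Then $f$ and $a^2f$ define the same morphism $Z_+\sr(U_n)_+$ in $SH$.
\end{lemma}
\begin{proof}
We show that multiplication by $a^2$ is the identity of $(U_n)_+$ in the stable category over $Z$. On $\pl$ it is given by the matrix $diag(a,a^{-1})$, which is a product of elementary matrices. Hence it is the identity on $\pl_+$, on its summand $T$, and on the fiber $\Sigma^{-1}T^n$ of $(U_n)_+\sr\one$. The complementary summand is given by $e$, and the sections $e$ and $a^2e$ are both joined to $(0,\dots,0,1)$ by straight lines in $U_n$.
\end{proof}

\begin{lemma}\label{zero}
Let $X$ be an affine variety. Every $x:X_+\sr T^{n-1}$ has a geometric kernel.
\end{lemma}
\begin{proof}
Apply (\ref{stab}) to $x\wedge G$. After stabilizing we may assume, by Lemma \ref{naive}, that $n\ge2$ and that the composition
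$$(X\times\gm)_+\sr X_+\wedge G\stackrel{x\wedge1}{\longrightarrow}T^{n-1}\wedge G\cong U_n$$
is represented by a morphism of schemes $f:X\times\gm\sr U_n$. Let $a$ be the coordinate on $\gm$. By Lemma \ref{square} we may multiply $f$ by a large even power of $a$, so that it extends to a morphism $(f_1,\dots,f_n):X\times\af\sr\A^n$. This is a morphism of pairs, and it induces
$$y:X_+\wedge T\sr\A^n/U_n=T^n.$$
The boundary maps $T\sr\Sigma G$ and $T^n\sr\Sigma U_n$ are isomorphisms. By their naturality, $y$ is $\Sigma_Tx$ followed by an isomorphism.

The common zeros of the $f_\nu$ lie in $a=0$. Hence $a^M=\sum f_\nu g_\nu$ for some $M\ge1$ and some functions $g_\nu$ on $X\times\af$. Let $Z$ be the smooth surface $a^Mb=t(1-t)$ and put
$$\kappa:Z\sr\Q,\qquad\kappa=(a,a^{M-1}b,t),$$
$$h:X\times Z\sr\Q_n,\qquad h=(f_1,\dots,f_n,bg_1,\dots,bg_n,t).$$
As for $\Q$, the complement in $Z$ of either of the lines $a=0$, $t=\epsilon$ is a trivial $\af$-bundle over the $a$-line. Therefore $c\kappa:Z_+\sr T$ is a split epimorphism, and $1\wedge c\kappa$ is admissible. The morphisms of sheaves $ch$ and $y(1\wedge c\kappa)$ from $(X\times Z)_+$ to $T^n$ are equal: both are given by $f$ outside $\{a=0,t=1\}$ and are trivial outside $\{a=0,t=0\}$. Since $c$ identifies the pointed quadric $\Q_n$ with $T^n$, the morphism $ch$ has a geometric kernel by Proposition \ref{ker}. We conclude by Lemma \ref{reduce}.
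\end{proof}

\begin{theorem}\label{sphere}
For $j\ge0$ every morphism from a geometric spectrum $L$ to $\Sigma^{-j}\one$ has a geometric kernel.
\end{theorem}
\begin{proof}
By Lemma \ref{quad} and Jouanolou's trick there is an admissible split epimorphism $\Sigma_T^{-n}X_+\sr L$ with $X$ affine and $n$ large. Now use Lemmas \ref{reduce}, \ref{pos} and \ref{zero}.
\end{proof}

\section{Spectra presented by varieties}

We consider two conditions on a spectrum $B$, one on generators and one on relations. In both of them $W$ is an arbitrary compact spectrum.
\begin{description}
\item[(G)] Every morphism $W\sr B$ factors through a geometric spectrum.
\item[(R)] If $L$ is geometric and a composition $W\stackrel{w}{\sr}L\stackrel{x}{\sr}B$ is zero, then $w$ factors through an admissible $g:K\sr L$ with $xg=0$.
\end{description}
Both conditions are preserved by $\Sigma_T^{\pm1}$ and by finite sums. By compactness they are preserved by sequential colimits. Condition (G) is also preserved by $\Sigma^{-1}$, because $\Sigma^{-1}X_+$ is a summand of $\Sigma_T^{-1}(X\times\gm)_+$.

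\begin{proposition}\label{rep}
Let $B$ be a sequential colimit of compact spectra which satisfies (G) and (R). Then every stable operation $\phi$ from $B$ to a spectrum $F$ is induced by a morphism $B\sr F$.
\end{proposition}
\begin{proof}
Given $z:W\sr B$ with $W$ compact, choose a factorization $z=xw$ through a geometric spectrum $L$ and put $\psi(z)=\phi(x)w$. Let $z=x'w'$ be a second factorization, through $L'$. By (R) the morphism $(w,w'):W\sr L\oplus L'$ factors through an admissible $g$ with $(x,-x')g=0$. By Corollary \ref{add} we have $(\phi(x),-\phi(x'))g=0$, and hence $\phi(x)w=\phi(x')w'$. So $\psi$ is well defined. It is natural in $W$ and agrees with $\phi$ on geometric spectra.

Write $B=\mathrm{colim}\,W_r$ with $W_r$ compact. The elements $\psi(W_r\sr B)$ are compatible, and therefore come from a morphism $B\sr F$. This morphism induces $\psi$, since every $z$ factors through some $W_r$.
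\end{proof}

\begin{lemma}\label{tri}
Let $\Sigma^{-1}B''\stackrel{\partial}{\sr}B'\stackrel{\iota}{\sr}B\stackrel{\pi}{\sr}B''$ be a distinguished triangle in which $B''$ satisfies (G) and (R).
\begin{enumerate}
\item If $B'$ satisfies (R), then so does $B$.
\item If $B$ satisfies (G), then so does $B'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $xw=0$ as in (R). By (R) for $B''$ we have $w=g_1w_1$ where $g_1:K_1\sr L$ is admissible and $\pi xg_1=0$. Write $xg_1=\iota x'$. Since $\iota x'w_1=0$, the morphism $x'w_1$ factors through $\partial$. By (G) for $\Sigma^{-1}B''$ we get $x'w_1=\partial yw_2$, where $y:K_2\sr\Sigma^{-1}B''$ has a geometric source. By (R) for $B'$ the morphism $(w_1,w_2)$ factors through an admissible $(h_1,h_2):K\sr K_1\oplus K_2$ with $x'h_1=\partial yh_2$. Then $w$ factors through the admissible morphism $g_1h_1$, and $xg_1h_1=\iota\partial yh_2=0$.

(2) Let $z:W\sr B'$. Write $\iota z=xw$ where $x:L\sr B$ has a geometric source. By (R) for $B''$ we may change $L$ so that $\pi x=0$, that is $x=\iota x'$. Then $z-x'w$ factors through $\Sigma^{-1}B''$, and hence through a geometric spectrum $L'$. So $z$ factors through $L\oplus L'$.
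\end{proof}

We say that $B$ is {\em presented by varieties} if $\Sigma^{-j}B$ satisfies (G) and (R) for all $j\ge0$. By Theorem \ref{sphere} the spectra $\Sigma_T^n\one$ have this property.

\begin{proposition}\label{class}
The class of spectra presented by varieties is closed under $\Sigma_T^{\pm1}$, countable sums, sequential colimits and fibers. It contains $\MGL$.
\end{proposition}
\begin{proof}
The first three closure properties follow from the remarks at the beginning of the section. Let $B'$ be the fiber of a morphism $B\sr B''$ in the class. It satisfies (G) by Lemma \ref{tri}(2). Condition (R) follows from Lemma \ref{tri}(1) applied to $\Sigma^{-j-1}B''\sr\Sigma^{-j}B'\sr\Sigma^{-j}B$.

The spectrum $\MGL$ is a sequential colimit of spectra $\Sigma_T^{-n}Th(V)$, where $V$ is the tautological bundle of rank $n$ on a Grassmannian $X$. Consider the quadric bundle
$$\Q(V)=\{(v,\xi,t)\in V\oplus V^*\oplus{\cal O}:\xi(v)=t(1-t)\}.$$
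Locally on $X$ it is a product with $\Q_n$. Hence the complement of its subvariety $\{v=0,t=0\}\cong V^*$ maps to $X$ by a weak equivalence. By purity $\Q(V)_+\cong X_+\oplus Th(V)$, so $Th(V)$ satisfies (G). The Schubert stratification and purity show that $Th(V)$ is a finite iterated extension of spheres $T^d$ with $d\ge n$. By Lemma \ref{tri}(1), all $\Sigma^{-j}Th(V)$ with $j\ge0$ satisfy (R).
\end{proof}

\section{The Koszul filtration}\label{koszul}

In this section we collect consequences of the Hopkins-Morel isomorphism. The arguments are standard ones (compare \cite{Hoy}); we include them to cover our base and coefficients.

\begin{lemma}\label{van}
For a variety $X$ one has $[X_+,\Sigma^{2q+i,q}\MGL]=0$ for all $i>0$ and all $q$.
\end{lemma}
\begin{proof}
Let $M_r=\MGL/(a_1,\dots,a_r)$ and fix $i>0$. We prove by descending induction on $q$ that $M_r^{2q+i,q}(X)=0$ for all $r\ge0$. Each $M_r$ is built by extensions and sequential colimits from spheres $\Sigma^{s,t}\one$ with $s\ge t$. By Theorem \ref{known}(1) the claim holds for $q+i>d$. Suppose that it holds in all weights greater than $q$. The triangles $\Sigma_T^{r+1}M_r\sr M_r\sr M_{r+1}$ show that the maps $M_r^{2q+i,q}(X)\sr M_{r+1}^{2q+i,q}(X)$ are injective. Their colimit is $H^{2q+i,q}(X,\zz)=0$.
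\end{proof}

Recall that $\Gamma=\HZ\wedge\MGL$ is the free $\HZ$-module on the monomials in classes $b_n$ of degree $(2n,n)$, and that the Hurewicz map $h$ takes the Lazard ring to $\zz[b_1,b_2,\dots]$ in the same way as in topology \cite{NSO}. Modulo decomposables $h(a_n)=\pm d_nb_n$, where $d_n=p$ if $n+1$ is a power of a prime $p$ and $d_n=1$ otherwise. In the first case let $v$ be the coefficient of $x^{n+1}$ in the universal $p$-series. Then $h(v)$ is divisible by $p$, and $v=\pm(p^n-1)a_n$ modulo decomposables. Replacing $a_n$ by $p^na_n\mp v$ we make $h(a_n)$ divisible by $p$. After a change of the generators $b_n$ we may therefore assume that
\begin{equation}\label{hur}
h(a_n)=d_nb_n\quad\mbox{for all $n$}.
\end{equation}

Let $\Lambda$ be a countable abelian group and $\one_\Lambda$ its Moore spectrum, written as the cone of a morphism between countable sums of copies of $\one$. By Theorem \ref{known}(3)
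$$H\Lambda=\mathrm{colim}_r\,\big(\MGL/a_1\wedge_{\MGL}\dots\wedge_{\MGL}\MGL/a_r\big)\wedge\one_\Lambda.$$
Each factor is a cone, and so has a filtration with two steps whose $0$-th term is the target of the corresponding morphism. The product filtration is a sequence $0=\Phi_{-1}\sr\Phi_0\sr\Phi_1\sr\dots$ with colimit $H\Lambda$ such that
\begin{equation}\label{gr}
\Phi_j/\Phi_{j-1}=\Sigma^jP_j,
\end{equation}
where $P_j$ is a countable sum of spectra $\Sigma_T^n\MGL$. The spectra $\Phi_j$ and $P_j$ are built from countably many spheres. In particular they are sequential colimits of compact spectra.

\begin{proposition}\label{skel}
For $m\ge0$ the spectrum $\Sigma^{-m}\Phi_m$ is presented by varieties. Every morphism from a geometric spectrum to $\Sigma^{-m}H\Lambda$ factors through it.
\end{proposition}
\begin{proof}
By (\ref{gr}), $\Sigma^{-m}\Phi_m$ is the fiber of a morphism $P_m\sr\Sigma^{1-m}\Phi_{m-1}$. The first assertion follows by induction from Proposition \ref{class}. The spectrum $\Sigma^{-m}(H\Lambda/\Phi_m)$ is filtered with quotients $\Sigma^{j-m}P_j$, $j>m$. By Lemma \ref{van} and compactness it receives no non-zero morphism from a geometric spectrum.
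\end{proof}

\begin{lemma}\label{split}
There are abelian groups $\Lambda_{j,n}$ and an isomorphism of left $\HZ$-modules
$$\HZ\wedge H\Lambda\cong\bigoplus_{j,n\ge0}\Sigma^j\Sigma_T^nH\Lambda_{j,n}.$$
\end{lemma}
\begin{proof}
Let $\Gamma_n$ be the summand of $\Gamma$ spanned by the powers of $b_n$. By (\ref{hur}), multiplication by $h(a_n)$ restricts to a morphism $\Sigma_T^n\Gamma_n\sr\Gamma_n$, whose cone is
$$\Gamma_n/h(a_n)=\HZ\oplus\bigoplus_{s>0}\Sigma_T^{ns}\HZ/d_n.$$
The maps of cones $\Gamma_n/h(a_n)\sr\Gamma/h(a_n)$ give a morphism of infinite products
$$\bigwedge\nolimits_{\HZ}\Gamma_n/h(a_n)\longrightarrow\bigwedge\nolimits_{\Gamma}\Gamma/h(a_n)=\HZ\wedge\HZ$$
which respects the product filtrations. On the quotients of the filtrations it is a sum of suspensions of the isomorphism $\bigwedge_{\HZ}\Gamma_n\sr\Gamma$. Hence it is an isomorphism. Its source, smashed with $\one_\Lambda$, has the form $\bigoplus_n\Sigma_T^n\HZ\oo C_n$, where the $C_n$ are chain complexes of abelian groups in non-negative degrees. Such a complex is quasi-isomorphic to the sum of its homology groups.
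\end{proof}

\section{Lifting theorem}\label{lifting}

Call an $\HZ$-module {\em pure of level $j$} if it is a sum of modules $\Sigma^j\Sigma_T^n\HZ$, $n\in\zz$. A module has {\em level $\le j$} if it is a finite iterated extension of pure modules of levels $\le j$. It has {\em level $\ge j$} if it is a sequential colimit of finite iterated extensions of pure modules of levels $\ge j$. By Theorem \ref{known}(2) for $X=Spec(k)$, every module map from level $\le j$ to level $\ge j+1$ is zero.

We keep the notation of Section \ref{koszul} and put $N=\HZ\wedge H\Lambda$, $N_j=\HZ\wedge\Phi_j$. By (\ref{gr}), $N_j$ has level $\le j$ and $N/N_j$ has level $\ge j+1$.

\begin{lemma}\label{weight}
Let $\alpha:N_m\sr N_{m+1}$ and $\gamma:N_{m+1}\sr N$ be the natural maps. There is a module map $s:N\sr N_{m+1}$ such that $s\gamma\alpha=\alpha$.
\end{lemma}
\begin{proof}
Write $N=N'\oplus N''$, where $N'$ is the sum of the terms with $j\le m$ in Lemma \ref{split}. An abelian group has a free resolution of length one. Hence $N'$ has level $\le m+1$ and $N''$ has level $\ge m+1$. Let $\pi:N\sr N$ be the projector onto $N'$. The map $N'\sr N/N_{m+1}$ is zero, so $\pi=\gamma s$ for some $s$. The map $N_m\sr N''$ is zero, so $\pi\gamma\alpha=\gamma\alpha$. It follows that $\gamma(\alpha-s\gamma\alpha)=0$. Thus $\alpha-s\gamma\alpha$ factors through $\Sigma^{-1}(N/N_{m+1})$, which has level $\ge m+1$, and therefore vanishes.
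\end{proof}

\begin{theorem}\label{lift}
Let $\Lambda$ be a countable abelian group, $F$ an $\HZ$-module and $m\ge0$. Every stable operation $\phi$ from $\Sigma^{-m}H\Lambda$ to $\Sigma^{-m}F$ is induced by a morphism $H\Lambda\sr F$ in $SH$. In particular, for any abelian group $\Lambda'$, every stable operation
$$H^{2*-m,*}(-,\Lambda)\sr H^{2*-m+i,*+j}(-,\Lambda')$$
on varieties extends to a bistable operation on pointed simplicial sheaves.
\end{theorem}
\begin{proof}
Let $\iota:\Phi_m\sr H\Lambda$ be the natural map. The rule $x\mapsto\phi((\Sigma^{-m}\iota)x)$ is a stable operation from $\Sigma^{-m}\Phi_m$ to $\Sigma^{-m}F$. By Propositions \ref{skel} and \ref{rep} it is induced by a morphism $g:\Phi_m\sr F$. Let $\tilde g:N_m\sr F$ be the corresponding module map.

Consider the triangle
$$\Sigma^mP_{m+1}\stackrel{\partial}{\sr}\Phi_m\sr\Phi_{m+1}.$$
Since $\iota\partial=0$ and $\phi(0)=0$, the morphism $\Sigma^{-m}(g\partial)$ vanishes on every geometric spectrum over $P_{m+1}$. As $P_{m+1}$ satisfies (G), $g\partial$ vanishes on every compact spectrum $W$ over $\Sigma^mP_{m+1}$. The module $\HZ\wedge\Sigma^mP_{m+1}$ is a sum of compact modules, and the inclusion of each summand factors through $\HZ\wedge W$ for some such $W$. Hence $\tilde g$ vanishes on this module, and $\tilde g=g'\alpha$ for a module map $g':N_{m+1}\sr F$.

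Let $s$ be as in Lemma \ref{weight}, and let $\theta:H\Lambda\sr F$ correspond to $g's:N\sr F$. The equality $g's\gamma\alpha=\tilde g$ means that $\theta\iota=g$. So $\theta$ and $\phi$ agree on all classes which factor through $\Sigma^{-m}\Phi_m$. By Proposition \ref{skel} these are all classes.
\end{proof}

\begin{remark}\rm
Suppose that $k$ is a field whose exponential characteristic $p$ acts invertibly on $\Lambda$ and $F$. Then one may use $\MGL[1/p]$ and $\HZ[1/p]$ throughout Sections \ref{koszul} and \ref{lifting}. In this case \cite{Hoy} suffices and \cite{BH} is not needed.
\end{remark}

\section{Operations with $\zz/l$-coefficients}

Let $H=\HZ/l$; in this section cohomology has coefficients in $\zz/l$. We first recall the description of the Steenrod algebra. Let $Z_r$ be the complement of the zero section of ${\cal O}(-l)$ on ${\bf P}^r$, so that $B\mu_l=\mathrm{colim}\,Z_r$. There are classes $u\in H^{1,1}(Z_r)$ and $v\in H^{2,1}(Z_r)$ such that $v^s$ and $uv^s$, $0\le s\le r$, form a basis of $H^{*,*}(X\times Z_r)$ over $H^{*,*}(X)$. The morphism $\one\wedge H\sr H\wedge H$ induces a multiplicative coaction $\lambda$ on the cohomology of products of the $Z_r$. Elements $\tau_\nu$ and $\xi_\nu$ of $\pi_{*,*}(H\wedge H)$, with $\xi_0=1$, are defined by
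\begin{equation}\label{coact}
\lambda(u)=u\oo1+\sum_{\nu\ge0}v^{l^\nu}\oo\tau_\nu,\qquad\lambda(v)=\sum_{\nu\ge0}v^{l^\nu}\oo\xi_\nu.
\end{equation}
See \cite[\S\S 6, 12]{Red} and, for a general base, \cite[\S 10.2]{Spi}.

For sequences $E=(\epsilon_0,\epsilon_1,\dots)$ and $R=(r_1,r_2,\dots)$ with $\epsilon_\nu\in\{0,1\}$ and $r_\nu\ge0$, almost all zero, put $\tau(E)\xi(R)=\prod\tau_\nu^{\epsilon_\nu}\prod\xi_\nu^{r_\nu}$ and $|E|=\sum\epsilon_\nu$. These monomials form a basis of the left $H$-module $H\wedge H$ (\cite{EM}, \cite{HKO} over a field of characteristic different from $l$, and \cite[\S 1.2]{BH} in general). The dual element $\rho(E,R)$ is an operation of bidegree
\begin{equation}\label{deg}
(2w+|E|,w),\qquad w=\sum_{\nu\ge1}(\epsilon_\nu+r_\nu)(l^\nu-1).
\end{equation}
There are finitely many pairs $(E,R)$ with $w\le j$, and $H^{*,*}(k)$ vanishes in negative weights. Hence every element of $A^{i,j}=[H,\Sigma^{i,j}H]$ is uniquely a finite sum $\sum a_{E,R}\rho(E,R)$ with homogeneous $a_{E,R}\in H^{*,*}(k)$. Over a field of characteristic different from $l$, $A^{*,*}$ is the algebra of \cite[\S 11]{Red} with the basis of \cite[\S 13]{Red}.

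\begin{theorem}\label{main}
Let $k$ be a field or a Dedekind ring with perfect residue fields, $l$ a prime and $m\ge0$. Every stable operation
$$\phi:H^{2*-m,*}(-,\zz/l)\sr H^{2*-m+i,*+j}(-,\zz/l)$$
on smooth quasi-projective $k$-schemes is induced by a unique element of $A^{i,j}$ of the form $\sum_{|E|\le m}a_{E,R}\rho(E,R)$. It is determined by its values on the classes
$$z_{m,n}=u_1\cdots u_mv_{m+1}\cdots v_{m+n}\in H^{m+2n,m+n}(Z_r^{m+n}),\qquad n,r\ge0.$$
\end{theorem}
\begin{proof}
By Theorem \ref{lift}, $\phi$ is induced by some $\theta=\sum a_{E,R}\rho(E,R)$. If $|E|>m$, then by (\ref{deg}) the operation $\rho(E,R)$ takes $H^{2q-m,q}(X)$ to a group $H^{p',q'}(X)$ with $p'>2q'$. This group is zero, so these terms may be omitted.

Let $|E|\le m$. Take $n=\sum r_\nu$ and $r$ large. By (\ref{coact})
$$\lambda(z_{m,n})=\prod_{s=1}^m\Big(u_s\oo1+\sum_\nu v_s^{l^\nu}\oo\tau_\nu\Big)\prod_{s=m+1}^{m+n}\Big(\sum_\nu v_s^{l^\nu}\oo\xi_\nu\Big).$$
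Distinct non-zero terms in the expansion of this product involve distinct basis monomials in the $u_s$ and $v_s$. One of these monomials has coefficient $\pm\tau(E)\xi(R)$. Its coefficient in $\phi(z_{m,n})=\theta(z_{m,n})$ is therefore $\pm a_{E,R}$. This proves the uniqueness and the last assertion.
\end{proof}

\begin{cor}\label{bistable}
Let $\phi:H^{p,q}(-)\sr H^{p+i,q+j}(-)$, $p,q\in\zz$, be natural transformations of functors from varieties to sets. Suppose that they commute with the external products with $\sigma\in H^{2,1}(\pl)$ and with the canonical class $\sigma_t\in H^{1,1}(\gm)$. Then $\phi$ is induced by a unique element of $A^{i,j}$.
\end{cor}
\begin{proof}
For $m\ge0$ let $\theta_m$ be the element given by Theorem \ref{main} for the groups with $2q-p=m$. The external product with $\sigma_t$ is injective, increases $2q-p$ by one, and commutes with $\phi$ and $\theta_{m+1}$. Hence $\theta_{m+1}$ induces $\phi$ for $2q-p=m$ as well. By uniqueness, $\theta_m$ is obtained from $\theta_{m+1}$ by omitting the terms with $|E|=m+1$. Only finitely many $(E,R)$ contribute to $A^{i,j}$, so the sequence $\theta_m$ is eventually constant. Its final value is the required element. For $p>2q$ the source is zero and $\phi(0)=0$.
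\end{proof}

In the next statement $k$ is a field and $\beta$ is the Bockstein homomorphism. We let $\tau$ be the generator of $H^{0,1}(k)$ if $l=2\ne char(k)$, and put $\tau=0$ otherwise.

\begin{cor}\label{unique}
The reduced powers form the only family of natural transformations $P^i:H^{p,q}(-)\sr H^{p+2i(l-1),q+i(l-1)}(-)$, $i\ge0$, of functors from varieties to sets such that:
\begin{enumerate}
\item $P^0=Id$;
\item on $H^{1,1}$ one has $P^i=0$ for $i>0$, and on $H^{2,1}$ one has $P^1(x)=x^l$ and $P^i=0$ for $i>1$;
\item $P^i(xy)=\sum_{r+s=i}P^r(x)P^s(y)+\tau\sum_{r+s=i-1}\beta P^r(x)\,\beta P^s(y)$.
\end{enumerate}
\end{cor}
\begin{proof}
The reduced powers have these properties by \cite[\S 9]{Red} if $l\ne char(k)$ and by \cite[Theorem 1.1]{AE} if $l=char(k)$. Consider any family with these properties. We have $\beta(\sigma)=0$ and $P^i(\sigma)=0$ for $i>0$. By (3), each $P^i$ is a stable operation on the groups $H^{2*-m,*}$, for every $m$. Its values on the classes $z_{m,n}$ are determined by (1)--(3), and Theorem \ref{main} applies.
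\end{proof}

We finish by showing that stability with respect to $\pl$ cannot be dispensed with.

\begin{example}\label{tau}\rm
Let $k$ be a field which contains a primitive $l$-th root of unity $\zeta\in H^{0,1}(k)$. By the Beilinson-Lichtenbaum comparison with \'etale cohomology \cite{BlK}, multiplication by $\zeta$ is an isomorphism $H^{q,q}(X)\sr H^{q,q+1}(X)$ for every variety $X$ and every $q\ge0$. The inverse maps are natural, additive and non-zero, and they commute with the product with $\sigma_t$. They lower the weight, so none of them is induced by an element of $A^{*,*}$. In particular, for every $m\ge2$ there is an additive operation on a group $CH^q(-,m;\zz/l)$ which is not a Steenrod operation, in contrast with Vishik's theorem for $m=0$.
\end{example}

\begin{thebibliography}{99}

\bibitem{AE}
T.~Annala and E.~Elmanto.
\newblock Motivic Steenrod operations at the characteristic via infinite ramification.
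\newblock arXiv:2506.05585, 2025.

\bibitem{ADF}
A.~Asok, B.~Doran and J.~Fasel.
\newblock Smooth models of motivic spheres and the clutching construction.
\newblock {\em Int. Math. Res. Not.}, 2017. arXiv:1408.0413.

\bibitem{ADO}
A.~Asok, A.~Dubouloz and P.~A. {\O}stv{\ae}r.
\newblock Geometric models for algebraic suspensions.
\newblock arXiv:2112.08241, 2021.

\bibitem{AHW1}
A.~Asok, M.~Hoyois and M.~Wendt.
\newblock Affine representability results in $\af$-homotopy theory I: vector bundles.
\newblock {\em Duke Math. J.}, 166, 2017.

\bibitem{AHW2}
A.~Asok, M.~Hoyois and M.~Wendt.
\newblock Affine representability results in $\af$-homotopy theory II: principal bundles and homogeneous spaces.
\newblock {\em Geom. Topol.}, 22, 2018.

\bibitem{BH}
T.~Bachmann and M.~J. Hopkins.
\newblock Motivic Eilenberg--Mac Lane spaces at the characteristic.
\newblock arXiv:2611.02320, 2026.

\bibitem{Bon}
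M.~V. Bondarko.
\newblock Weight structures vs.\ $t$-structures; weight filtrations, spectral sequences, and complexes (for motives and in general).
\newblock {\em J. K-Theory}, 6, 2010.

\bibitem{BK}
T.~Bouis and A.~Kundu.
\newblock $\af$-connectivity of motivic spaces.
\newblock arXiv:2512.10712, 2025.

\bibitem{Dru}
A.~Druzhinin.
\newblock Stable connectivity over a base.
\newblock arXiv:1911.05014, 2019.

\bibitem{FS}
M.~Frankland and M.~Spitzweck.
\newblock Towards the dual motivic Steenrod algebra in positive characteristic.
\newblock arXiv:1711.05230, 2017.

\bibitem{Hoy}
M.~Hoyois.
\newblock From algebraic cobordism to motivic cohomology.
\newblock {\em J. Reine Angew. Math.}, 702, 2015.

\bibitem{HKO}
M.~Hoyois, S.~Kelly and P.~A. {\O}stv{\ae}r.
\newblock The motivic Steenrod algebra in positive characteristic.
\newblock {\em J. Eur. Math. Soc.}, 19, 2017.

\bibitem{Mor}
F.~Morel.
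\newblock The stable $\af$-connectivity theorems.
\newblock {\em K-Theory}, 35, 2005.

\bibitem{MField}
F.~Morel.
\newblock {\em $\af$-algebraic topology over a field}.
\newblock Lecture Notes in Math. 2052, Springer, 2012.

\bibitem{MoVo}
F.~Morel and V.~Voevodsky.
\newblock $\af$-homotopy theory of schemes.
\newblock {\em Publ. Math. IHES}, 90, 1999.

\bibitem{NSO}
N.~Naumann, M.~Spitzweck and P.~A. {\O}stv{\ae}r.
\newblock Motivic Landweber exactness.
\newblock {\em Doc. Math.}, 14, 2009.

\bibitem{Pri}
E.~Primozic.
\newblock Motivic Steenrod operations in characteristic $p$.
\newblock {\em Forum Math. Sigma}, 8, 2020.

\bibitem{Riou}
J.~Riou.
\newblock Algebraic $K$-theory, $\af$-homotopy and Riemann-Roch theorems.
\newblock {\em J. Topol.}, 3, 2010.

\bibitem{Spi}
M.~Spitzweck.
\newblock A commutative $\pl$-spectrum representing motivic cohomology over Dedekind domains.
\newblock {\em M\'em. Soc. Math. Fr.}, 157, 2018.

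\bibitem{Vis}
A.~Vishik.
\newblock Stable and unstable operations in algebraic cobordism.
\newblock {\em Ann. Sci. \'Ec. Norm. Sup\'er.}, 52, 2019.

\bibitem{ICM}
V.~Voevodsky.
\newblock $\af$-homotopy theory.
\newblock {\em Doc. Math.}, Extra Vol. ICM I, 1998.

\bibitem{Red}
V.~Voevodsky.
\newblock Reduced power operations in motivic cohomology.
\newblock {\em Publ. Math. IHES}, 98, 2003. arXiv:math/0107109.

\bibitem{EM}
V.~Voevodsky.
\newblock Motivic Eilenberg-MacLane spaces.
\newblock {\em Publ. Math. IHES}, 112, 2010.

\bibitem{BlK}
V.~Voevodsky.
\newblock On motivic cohomology with $\zz/l$-coefficients.
\newblock {\em Annals of Math.}, 174, 2011.

\end{thebibliography}
\end{document}
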